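\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\MMSE}{\operatorname{MMSE}}
\newcommand{\op}{\mathrm{op}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{hyp}[Th]{Assumption}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[Th]{Remark}

\title[Estimation of large matrices from noisy entries]{The optimal estimation of large rectangular random matrices of extensive rank from noisy entries}
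\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study a large rectangular matrix with uniformly distributed singular vectors and an arbitrary limiting singular value distribution, whose entries are observed independently through a general noisy channel. The rank is proportional to the dimension. The model contains denoising under non-Gaussian noise, matrix completion, robust principal component analysis and quantized observations.

We prove that the mutual information per entry converges, and we compute its limit and the Bayes risk. The answer is a scalar variational formula. The channel enters through a one-dimensional estimation problem, and the signal through the logarithmic energy of a rectangular free convolution. No smallness, convexity or uniqueness condition is needed for the formula.

As a consequence, we locate the information-theoretic phase transition for stable recovery from incomplete and grossly corrupted entries.
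\end{abstract}
\maketitle

\section{Introduction}

Many problems in signal processing and statistics ask for an estimate of an $n\times m$ signal matrix $P$ from data $Y=P+X$, where $X$ is a matrix of independent noises. More generally, the data are generated by a channel $W$:
\begin{equation}\label{model}
Y_{i\al}\sim W(\,\cdot\mid P_{i\al}),\qquad\text{independently over the entries given $P$.}
\end{equation}
This includes missing entries \cite{CR}, gross outliers \cite{CLMW} and quantization.

When $P$ has bounded rank, Benaych-Georges and Nadakuditi \cite{BGN} determined what the singular value decomposition of $P+X$ retains of $P$, for very general noise, in terms of rectangular free probability. Behind this computation is the question of how well \emph{any} procedure can do. In bounded rank and for independent noises it has been answered: the channel acts only through its Fisher information \cite{KXZ}, and the resulting Gaussian problem is solved \cite{LM}.

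When the rank is proportional to $n$, each entry of $P$ is of the size of the noise and this reduction fails. For additive Gaussian noise, the whole problem is rotation invariant. The best estimator then shrinks the singular values, and its risk follows from spherical integrals \cite{BABP,GH,MKMZ,PM,Tro}. Measurements of $P$ along independent dense Gaussian matrices have also been treated rigorously \cite{XMZK}. An entrywise channel destroys the invariance and has no such randomness in its design. A formula for \eqref{model} was predicted in \cite{KKMSZ} and later found to be inexact \cite{MKMZ}. Semerjian \cite{Sem} observed that the answer must depend on the whole law of the noise. The closest work is that of He, Chen, Ma, Zhang and Yuan \cite{HCMZY}, on rotation invariant signals in i.i.d.\ non-Gaussian noise. They propose a message passing algorithm, conjecture its state evolution, and leave open whether and when it is Bayes optimal. To our knowledge, no formula for the Bayes risk in this setting had been proved.

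In this paper we solve the problem for every limiting spectrum and essentially every channel. We prove that
\[
\frac{I(P;Y)}{nm}\longrightarrow\min_{0\le v\le1}\ \sup_{\la\ge0}\Big\{\cG_\mu(\la)+\cI_W(v)-\frac12\log(1+\la v)\Big\}.
\]
Here $\cG_\mu$ is an explicit transform of the limiting singular value distribution $\mu$ of the signal, and $\cI_W(v)$ is the information that one use of $W$ gives on a Gaussian variable with residual variance $v$. The minimizer determines the Bayes risk.

Functionals of this form are familiar from expectation consistent inference and from replica computations for a vector multiplied by a Haar matrix \cite{Kab,OW}. Here there is no rotation of $\R^{nm}$, only of the rows and of the columns. The main step is to show that the law of one entry of $P$, given the observations of all the others, is nevertheless asymptotically Gaussian. Conditional Gaussianity plays a similar role for random linear measurements in \cite{RP}. Our argument uses Stein kernels obtained from infinitesimal rotations, in the spirit of \cite{CM}, and the central limit theorem for graph-indexed polynomials \cite{JN}, which was applied to iterative algorithms in \cite{JP}. The last step follows the Hamilton--Jacobi approach of \cite{Mou}. The different problem of a non-invariant signal in Gaussian noise \cite{BCKO} is not considered.

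The results are stated in Section \ref{sec:main} and illustrated in Section \ref{sec:ex}. They are proved in Sections \ref{sec:pf1}--\ref{sec:pf2}. Three general lemmas are collected in the appendix, Section \ref{sec:app}.

\section{Main results}\label{sec:main}

\subsection{Definitions and hypotheses}
Let $m=m_n\ge n$, with $n/m\to c\in(0,1]$, and let $P=P_n$ be a real random $n\times m$ matrix.

\begin{hyp}\label{hP}
The law of $P$ is invariant under left and right multiplication by orthogonal matrices. The empirical singular value distribution of $P/\sqrt m$ converges weakly in probability to a non-random compactly supported law $\mu$ with $\int t^2d\mu(t)=1$, and $\E\|P/\sqrt m\|_\op^4$ is bounded.
\end{hyp}

This covers the orthonormalized and i.i.d.\ models of \cite{BGN} built from Gaussian vectors, with rank proportional to $n$. The entry $P_{11}$ is the product of a coordinate of a uniform point of the sphere of radius $\sqrt m$ and of an independent factor tending to $1$. It therefore converges to $\cN(0,1)$ in total variation, and its fourth moment is bounded.

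\begin{hyp}\label{hW}
$W$ is a Markov kernel from $\R$ to a standard Borel space, and there is a probability measure $\nu$ such that $D(W(\cdot\mid x)\,\|\,\nu)\le C(1+x^2)$ for all $x$.
\end{hyp}

This holds for every channel with finitely many outputs. Taking $\nu$ to be a Cauchy law shows that it holds for every additive noise with finite differential entropy and a finite logarithmic moment. It is preserved when entries are erased at random.

\subsection{Notation}
We write $I$, $h$, $H$ and $D$ for mutual information, differential entropy, Shannon entropy and relative entropy. The norm $\|\cdot\|$ is the Euclidean or Frobenius norm, $d_2$ is the quadratic Wasserstein distance, and $P_i\in\R^m$ is the $i$-th row of $P$. We set $\Lambda(x)=\frac12\log(1+x)$.

\subsection{The mutual information}
For $v\in[0,1]$, consider the scalar problem
\[
a\sim\cN(0,1-v),\qquad x\mid a\sim\cN(a,v),\qquad y\sim W(\cdot\mid x),
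\]
and put
\[
\cI_W(v)=I(x;y\mid a),\qquad \cE_W(v)=\E\Var(x\mid a,y).
\]

Let $Z$ be an $n\times m$ standard Gaussian matrix, and let $\mu_\la$ be the limiting singular value distribution of $(\sqrt\la P+Z)/\sqrt m$. By \cite{BG}, it is the rectangular free convolution with ratio $c$ of the dilation of $\mu$ by $\sqrt\la$ and of the law $\mu_0$ of the square root of a Marchenko--Pastur variable. It can be computed with the $D$-transform \cite[Sect.~2.5]{BGN}. Define
\begin{gather*}
\chi_c(\varrho)=\frac c2\iint\log|s^2-t^2|\,d\varrho(s)\,d\varrho(t)+(1-c)\int\log t\,d\varrho(t),\\
\cG_\mu(\la)=\chi_c(\mu_\la)-\chi_c(\mu_0),\qquad
\Psi_\mu(v)=\sup_{\la\ge0}\{\cG_\mu(\la)-\Lambda(\la v)\}.
\end{gather*}

\begin{Th}[Mutual information]\label{th1}
Under Assumptions \ref{hP} and \ref{hW},
\[
\lim_{n\to\infty}\frac{I(P;Y)}{nm}=\min_{0\le v\le1}\{\Psi_\mu(v)+\cI_W(v)\}.
\]
\end{Th}

\subsection{The Bayes risk}
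Let $\MMSE_n=\frac1{nm}\E\|P-\E[P\mid Y]\|^2$. We call $W$ \emph{separating} if, for each $v\in[0,1]$, the law of the output for an input $\cN(a,v)$ determines $a$. Additive noise is separating, and remains so if a fraction less than one of the entries is erased. Some condition of this kind is necessary, since an even channel cannot distinguish $P$ from $-P$.

\begin{Th}[Bayes risk]\label{th2}
Under Assumptions \ref{hP} and \ref{hW}, let $\underline v$ and $\overline v$ be the smallest and largest minimizers in Theorem \ref{th1}. Then
\[
\liminf_{n\to\infty}\MMSE_n\ge\cE_W(\underline v),
\]
and if $W$ is separating, $\limsup_{n}\MMSE_n\le\cE_W(\overline v)$. In particular, for a separating channel with a unique minimizer $v_*$, we have $\MMSE_n\to\cE_W(v_*)$.
\end{Th}

\begin{rmq}[Message passing]
The critical points of $\cG_\mu(\la)+\cI_W(v)-\Lambda(\la v)$ are the solutions of
\[
2\cG_\mu'(\la)=\frac v{1+\la v}=\cE_W(v).
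\]
For additive noise, these are the fixed point equations of the state evolution conjectured in \cite{HCMZY}, whose two variances are $v$ and $1/\la$. Thus, when the minimizer is unique, the error predicted by that state evolution is the Bayes risk exactly when the recursion converges to $v_*$. We do not prove the state evolution itself, and we make no claim about efficient algorithms.
\end{rmq}

\section{Examples}\label{sec:ex}

\subsection{Matrix completion and robust principal component analysis}
Let $P=UV^T/\sqrt r$, where $U$ and $V$ are independent standard Gaussian matrices of sizes $n\times r$ and $m\times r$, and $r/n\to\gamma\in(0,1)$. The number of degrees of freedom per entry tends to
\[
d=\gamma(1+c-c\gamma).
\]
Each entry is observed with probability $p>0$. An observed entry receives a noise $\cN(0,\Delta)$ and, with probability $\rho$, an outlier $\cN(0,\theta)$, where $\theta>0$ is fixed. The positions of the outliers are not known.

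\begin{cor}[Phase transition for stable recovery]
There is a constant $C$ such that, for all $\Delta\in(0,1]$,
\[
\begin{cases}
\limsup_n\MMSE_n\le C\Delta&\text{if }p(1-\rho)>d,\\
\liminf_n\MMSE_n\ge1/C&\text{if }p(1-\rho)<d.
\end{cases}
\]
\end{cor}

\begin{proof}
By Weyl's inequalities, $\mu_\la$ is supported in $[0,C\sqrt{1+\la}]$ and gives mass at least $1-\gamma$ to $[0,2]$. Hence $\cG_\mu(\la)\le d\Lambda(\la)+C$. Conversely, condition the first $r$ columns of $\sqrt\la P+Z$ on $V$ and the others on $U$. With $V_0$ the top $r\times r$ block of $V$, this gives
\[
I(P;\sqrt\la P+Z)\ge\frac n2\E\log\det\Big(I+\frac\la rV_0V_0^T\Big)+\frac{m-r}2\E\log\det\Big(I+\frac\la rU^TU\Big).
\]
By Lemma \ref{gauss} below, $\cG_\mu(\la)=d\Lambda(\la)+O(1)$, so $\Psi_\mu(v)=\frac d2\log\frac1v+O(1)$.

Revealing whether there is an outlier changes $\cI_W$ by at most $\log2$, so $\cI_W(v)=p(1-\rho)\Lambda(v/\Delta)+O(1)$. The minimizers are therefore $O(\Delta)$ in the first case and bounded below in the second. Theorem \ref{th2} concludes, because $(1-p)v+p\rho\frac{v\theta}{v+\theta}\le\cE_W(v)\le v$.
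\end{proof}

For $p=1$, the curve $d+\rho=1$ appears in \cite{HCMZY} as the local stability boundary of the state evolution. The corollary shows that it is the information-theoretic threshold, whatever the size $\theta$ of the outliers.

\subsection{Signs of a Haar orthogonal matrix}
Let $O$ be Haar distributed on $O(n)$, and take $P=\sqrt n\,O$ and $y=\operatorname{sign}(x)$. Here $c=1$ and $\mu=\delta_1$. Theorem \ref{th1} gives the entropy of the sign pattern:
\[
\frac{H(\operatorname{sign}O)}{n^2}\longrightarrow\min_{0\le v\le1}\Big\{\Psi_{\delta_1}(v)+\E\,h_2\Big(\Phi\big(g\sqrt{1/v-1}\big)\Big)\Big\},
\]
where $g\sim\cN(0,1)$, $\Phi$ is its distribution function and $h_2$ is the binary entropy.

\section{Proof of Theorem \ref{th1}}\label{sec:pf1}

The proof has the following steps.
\begin{enumerate}
\item We treat additive Gaussian noise by a change of variables.
\item For a regular signal and channel, we replace $W$ by a Gaussian channel on a fraction $t$ of the entries. Proposition \ref{cavity}, proved in Section \ref{sec:cav}, says that the law of an entry given the other observations is asymptotically Gaussian.
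\item This yields a first order equation for the information, which we solve.
\item We remove the regularity hypotheses.
\end{enumerate}

\subsection{Gaussian noise}
The following formula is essentially known \cite{GH,PM,Tro}. We include a short proof.

\begin{lem}\label{gauss}
Under Assumption \ref{hP}, $\frac1{nm}I(P;\sqrt\la P+Z)\to\cG_\mu(\la)$.
\end{lem}

\begin{proof}
If $S$ is bi-orthogonally invariant and $s$ is the ordered vector of singular values of $S/\sqrt m$, the Jacobian of the singular value decomposition gives
\[
h(S)=C_{n,m}+h(s)+\E\Big[\sum_{i<j}\log|s_i^2-s_j^2|+(m-n)\sum_i\log s_i\Big].
\]
For $S=\sqrt\la P+Z$ we have $h(s)\le Cn$. Truncating the logarithms from below gives $h(S)-C_{n,m}\le nm(\chi_c(\mu_\la)+o(1))$.

Conversely, let $S'$ be invariant, with normalized singular values drawn independently from the convolution of $\mu_\la$ with the uniform law on $[0,1/n]$. By Fatou's lemma, $h(S')-C_{n,m}\ge nm(\chi_c(\mu_\la)-o(1))$. Also $d_2(S,S')=o(n)$. If $q$ is the density of $S$, Lemma \ref{basic}(c) gives $h(S')\le-\E\log q(S')\le h(S)+o(n^2)$. It remains to subtract the case $\la=0$.
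\end{proof}

\subsection{An interpolating model}\label{interp}
Until Section \ref{general}, we make two additional hypotheses.

The signal is $P=\sqrt m\,f(G/\sqrt m)$, where $G$ is a standard Gaussian matrix and $f\ge0$ is a bounded Lipschitz function with $f(0)=0$, applied to the singular values. Then $G\mapsto P$ is Lipschitz, as one sees by applying the odd extension of $f$ to the symmetrized matrix.

The channel is \emph{smooth}, by which we mean that $y=\phi(x,\zeta)+z$, where $\phi:\R^2\to\R$ is Lipschitz and $\zeta,z$ are independent standard Gaussian variables.

Fix $\kappa\in(0,1/10)$, $t\in(0,1-2\kappa)$, $\la>0$ and $\eps=(\eps_1,\eps_2)\in[\kappa,2\kappa]^2$. The last $\lfloor\kappa n\rfloor$ rows are \emph{hidden}. The others are \emph{visible} and form the set $\mathsf V$. Each entry $e$ of a visible row receives an independent label $\ell_e$, and we observe
\begin{equation}\label{labelled}
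\big(\ell_e,\ \sqrt{1+\eps_2}\,\phi_{\ell_e}(P_e,\zeta_e)+z_e\big).
\end{equation}
With probability $\eps_1$ the entry is erased, that is, $\phi_\ell=0$. Otherwise the label is $1,2,3,4$ with probabilities $\kappa,\kappa,t,1-2\kappa-t$, and
\[
\phi_1=x,\qquad\phi_2=\sqrt2\,x,\qquad\phi_3=\sqrt\la\,x,\qquad\phi_4=\phi(x,\zeta).
\]
For $k=1,2$, label $k$ has probability $p_k=\kappa(1-\eps_1)$ and is a Gaussian channel with signal-to-noise ratio $s_k=k(1+\eps_2)$.

Let $\pi_n$ be the law of $P_{11}$ given the observations of all the other entries, and let $v_n=\min(1,\E\Var\pi_n)$. The random measures $\pi_n$ are tight for $d_2$. Let $\mathrm{err}_n(\eps)$ be the bounded Lipschitz distance between the law of $\pi_n$ and that of the random measure $\cN(a,v_n)$, where $a\sim\cN(0,1-v_n)$.

\begin{propo}[Gaussian cavity law]\label{cavity}
For fixed $\kappa,t,\la$, we have $\int_{[\kappa,2\kappa]^2}\mathrm{err}_n(\eps)\,d\eps\to0$.
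\end{propo}

\subsection{Solution of the interpolation}
Let $I_n(t,\la)$ be the mutual information between $P$ and the data \eqref{labelled}, divided by $(1-\eps_1)|\mathsf V|m$. Let $\cI$ and $\cE$ be the scalar functions of the channel with label $4$.

The derivative $\partial_tI_n$ is the expected difference between the informations that the channels $3$ and $4$ give on an input of law $\pi_n$. The derivative $\partial_\la I_n$ is given by Lemma \ref{basic}(a). These quantities are bounded, and are expectations of $d_2$-continuous functions of $\pi_n$. We use Proposition \ref{cavity} and Fubini's theorem, and rename $(1+\eps_2)\la$ as $\la$. From any subsequence we can then extract a further one, and fix $\eps$, so that
\[
\partial_tI_n-\Lambda(\la v_n)+\cI(v_n)\to0,\qquad
\partial_\la I_n-\frac t2\frac{v_n}{1+\la v_n}\to0
\]
for almost every $(t,\la)$. The functions $I_n$ are locally uniformly Lipschitz and concave in $\la$. We may assume that they converge to a function $I$. Then $\partial_\la I_n$, and hence $v_n$, converges almost everywhere. So for some $v=v(t,\la)\in[0,1]$,
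\begin{equation}\label{HJ}
\partial_tI=\Lambda(\la v)-\cI(v),\qquad\partial_\la I=\frac t2\frac v{1+\la v}\qquad\text{a.e.}
\end{equation}

Put $\psi(\la)=\max_{0\le v\le1}\{\cI(v)-\Lambda(\la v)\}$. In the scalar problem, knowing $a$ amounts to a Gaussian observation of $x$ with signal-to-noise ratio $1/v-1$. Lemma \ref{basic}(a) thus shows that
\begin{equation}\label{crossing}
\frac d{dv}\{\cI(v)-\Lambda(\la v)\}=\frac1{2v^2}\Big(\frac v{1+\la v}-\cE(v)\Big),
\end{equation}
and that $1/\cE(v)-1/v$ is nonnegative and nonincreasing in $v$. Hence the maximizers in $\psi(\la)$ form an interval $[v_{\min},v_{\max}]$. The right and left derivatives of $\psi$ are the values of $-\frac12v/(1+\la v)$ at $v_{\min}$ and at $v_{\max}$. At $\la=0$ we have $v_{\max}=1$. Since $\cI(v)\le Cv$, there is $\bar\la$, depending only on $\phi$, such that $\psi=0$ and $v_{\min}=0$ for $\la\ge\bar\la$.

Let $F(t,\la)=I(t,\la)+t\psi(\la)$. We claim that the Lipschitz function $F_*(t)=\min_{[0,\bar\la]}F(t,\cdot)$ is constant.

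Fix $t>0$ and a minimizer $\la_*$. Write the right and left derivatives of $I(t,\cdot)$ at $\la_*$ as $\frac t2v_\pm/(1+\la_*v_\pm)$, with $v_-=1$ if $\la_*=0$. By concavity, $0\le v_+\le v_-\le1$. Minimality gives $v_+\ge v_{\min}$ if $\la_*<\bar\la$, and $v_-\le v_{\max}$ if $\la_*>0$. Both inequalities are trivial in the excluded cases.

By concavity again, every limit of $v(t',\la')$, as $(t',\la')\to(t,\la_*)$ through points where \eqref{HJ} holds, belongs to $[v_+,v_-]$. It is therefore a maximizer in $\psi(\la_*)$. Thus
\[
\partial_tF(t',\la')=\psi(\la')+\Lambda(\la'v)-\cI(v)\longrightarrow0.
\]
It follows that $F(t',\la_*)=F(t,\la_*)+o(|t'-t|)$. Since $F_*\le F(\cdot,\la_*)$ with equality at $t$, the derivative of $F_*$ vanishes wherever it exists. This proves the claim.

We now write $F_*(0)=F_*(1-2\kappa)$ and let $\kappa\to0$. By Lemmas \ref{gauss} and \ref{basic}(b),
\begin{equation}\label{primal}
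\lim_{n\to\infty}\frac{I(P;Y)}{nm}=\min_{0\le\la\le\bar\la}\{\cG_\mu(\la)+\psi(\la)\},
\end{equation}
where $\psi$ is now built from $\cI_W$.

\subsection{General signals and channels}\label{general}
The law $\mu_0$ has no atoms. So any $\mu$ is $d_2$-close to the image of $\mu_0$ by a function $f$ as above, and we can couple the two signals by giving them the same singular vectors. By Lemma \ref{basic}(b), \eqref{primal} holds under Assumption \ref{hP} for every smooth channel. The restriction $\la\le\bar\la$ can be dropped, as $\cG_\mu$ is nondecreasing.

By \eqref{crossing}, each $v>0$ is a maximizer in $\psi(\la)$ for $\la=1/\cE_W(v)-1/v$. Hence $\cI_W(v)=\min_\la\{\psi(\la)+\Lambda(\la v)\}$. Similarly, let $e_n(\la)$ be the Bayes risk per entry for the Gaussian channel. By Lemma \ref{basic}(a), $\la$ maximizes $s\mapsto\frac1{nm}I(P;\sqrt sP+Z)-\Lambda(sv)$ for $v=(1/e_n(\la)-\la)^{-1}\le\E P_{11}^2$. In the limit, $\cG_\mu(\la)=\min_v\{\Psi_\mu(v)+\Lambda(\la v)\}$. Therefore \eqref{primal} and the formula of Theorem \ref{th1} both equal $\min_{\la,v}\{\Psi_\mu(v)+\psi(\la)+\Lambda(\la v)\}$. The theorem is proved for smooth channels.

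Suppose that two channels $W,W'$ are coupled, with outputs $y,y'$. The chain rule gives
\[
\frac{I(P;Y)-I(P;Y')}{nm}\le I(P_{11};y\mid y'),\qquad \cI_W(v)-\cI_{W'}(v)\le I(x;y\mid y'),
\]
where $x\sim\cN(0,1)$. We pass from a general channel to a smooth one in three steps. In each, these bounds and the symmetric ones are arbitrarily small for large $n$, because $P_{11}\to x$ in total variation with bounded fourth moments.

First, quantize the output along a generating sequence of finite partitions. If $\nu'$ is the image of $\nu$, the loss is at most the expectation of $D(W(\cdot\mid x)\|\nu)-D(W'(\cdot\mid x)\|\nu')$, which tends to zero by dominated convergence.

Second, with outputs in $\{0,\dots,q\}$, approximate the transition probabilities in $L^1(\cN(0,1))$ by Lipschitz functions. The outputs can be coupled to agree with high probability, and Fano's inequality applies.

Third, write $y=\sum_{j<q}\one\{\Phi(\zeta)>F_j(x)\}$, where the $F_j$ are the cumulative transition probabilities. Let $\tilde y$ be obtained by replacing each indicator by a linear ramp of width $1/L$. The channel $y'=L\tilde y+z$ is smooth, and $\delta:=\Pro(\tilde y\ne y)\le q/L$. As $L\to\infty$, we have $H(y\mid y')\to0$ and $I(\tilde y;y'\mid y)\le h_2(\delta)+\delta\Lambda(L^2q^2)\to0$.

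This proves Theorem \ref{th1}. It also shows that $\cI_W$ is continuous, as a uniform limit of continuous functions. \qed

\section{Proof of Proposition \ref{cavity}}\label{sec:cav}

In this section, $Y$ denotes the data \eqref{labelled}. For $k=1,2$, let $M_k=M_k(\eps)$ be the Bayes risk of a visible entry with label $k$. We shall prove that
\begin{equation}\label{goal}
M_2-\frac{M_1}{1+(s_2-s_1)M_1}\longrightarrow0.
\end{equation}
Now $M_k$ is the risk for an input of law $\pi_n$ at signal-to-noise ratio $s_k$. So, by Lemma \ref{basic}(d), \eqref{goal} implies that every limit in law of $\pi_n$ is a Gaussian measure with a deterministic variance $v$. Its mean has law $\cN(0,1-v)$, because $P_{11}\to\cN(0,1)$. Thus \eqref{goal} implies $\mathrm{err}_n\to0$.

We first replace a row of $P$ by a Gaussian vector, and then by a polynomial in independent Gaussian variables. For such a polynomial we can compute the cavity law.

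\subsection{Choice of the parameters}
For each dyadic $\eta=2^{-l}\le\kappa/2$, put $\delta=\eta^2$ and $J=\delta^{-6}$. Set aside $J$ hidden rows, let $\mathsf H$ be the set of the remaining ones, and define
\[
\Gamma=\frac1{|\mathsf H|}\sum_{i\in\mathsf H}P_iP_i^T,\qquad\text{so that}\quad\|\Gamma\|_\op\le C.
\]
For $j\le J$, let $K_j$ consist of two observations of each of the first $j$ rows set aside: its output through \eqref{labelled}, and $P_i+\sigma z'_i$. Here $\sigma=\delta/\sqrt{1+\eps_2}$ and $z_i'$ is a standard Gaussian vector. Put $\Theta_{\eta,j}(\eps)=\frac1m\E\|\E[\Gamma\mid Y,K_j]\|^2$.

The functions $M_k$ and $\Theta_{\eta,j}$ are bounded, and monotone in $\eps_1$ and in $\eps_2$. Suppose that the proposition fails. By Markov's inequality and a union bound, we can then choose $\eps=\eps_n$, along a subsequence, such that $\mathrm{err}_n(\eps_n)$ stays away from zero and, for all $\eta,j,k$,
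\begin{gather}
M_k(\eps_1,\eps_2-2\eta)-M_k(\eps_1,\eps_2+2\eta)\le C\sqrt\eta,\label{R1}\\
|\nabla_\eps\Theta_{\eta,j}|\le C_\eta.\label{R2}
\end{gather}
It suffices to prove \eqref{goal} along a further subsequence. We assume that $\eps_n$ converges, fix $\eta$, and extract subsequences freely. Constants denoted by $C$ depend on neither $n$ nor $\eta$.

\subsection{A row is close to a Gaussian vector}
\begin{lem}\label{row}
There is $j<J$ with the following property. Put $K=K_j$ and $\bar\Gamma=\E[\Gamma\mid Y,K]$. For $i\in\mathsf V$, let $\cF_i$ be generated by $K$ and the rows of $Y$ other than $i$. Then
\[
\E\,d_2\big(\Law(P_i\mid\cF_i),\cN(0,\bar\Gamma)\big)^2\le C\delta^2m.
\]
\end{lem}

\begin{proof}
By symmetry we may take $i=1$. As $j$ varies, $\Gamma^-=\E[\Gamma\mid\cF_1]$ is a martingale. Choose $j$ such that its next increment has mean square at most $Cm/J$. Row $1$ and the $(j+1)$-th row set aside are exchangeable given $\cF_1$ and $\Gamma$. Hence, with $\xi=P_1+\sigma z'$ and $\Gamma^+=\E[\Gamma\mid\cF_1,\xi]$,
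\begin{equation}\label{pin}
\E\|\bar\Gamma-\Gamma^-\|^2+\E\|\Gamma^+-\Gamma^-\|^2\le Cm/J.
\end{equation}

Given $\cF_1$, the law of $P$ is invariant under rotations that mix row $1$ with a row $i'\in\mathsf H$. Let $F:\R^m\to\R^m$ be a test function. Differentiating the conditional mean of $\langle P_{i'},F(\xi)\rangle$ in the angle shows that $\langle P_1,F(\xi)\rangle$ and $P_{i'}^T\nabla F(\xi)P_{i'}$ have the same conditional mean. We average over $i'$ and integrate by parts in $z'$:
\[
\E[\langle\xi,F(\xi)\rangle\mid\cF_1]=\E[\langle\Gamma^++\sigma^2I,\nabla F(\xi)\rangle\mid\cF_1].
\]
This says that $\Gamma^++\sigma^2I$ is a Stein kernel for $\xi$ given $\cF_1$. A centered vector with Stein kernel $\mathsf T$ is at $d_2$-distance at most $(\E\|\mathsf T-I\|^2)^{1/2}$ from the standard Gaussian law \cite[Prop.~3.1]{LNP}. After a linear change of variables,
\[
\E\,d_2\big(\Law(\xi\mid\cF_1),\cN(0,\Gamma^-+\sigma^2I)\big)^2\le C\sigma^{-4}m/J\le C\delta^2m.
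\]
We conclude with \eqref{pin} and the Powers--St{\o}rmer inequality
\begin{equation}\label{PS}
\|A^{1/2}-B^{1/2}\|^2\le\sqrt m\,\|A-B\|
\end{equation}
for nonnegative $m\times m$ matrices.
\end{proof}

\subsection{A polynomial model for a row}
We may assume that $j$ does not depend on $n$. Generate each label by thresholding an additional standard Gaussian variable, and let $\omega$ collect all the independent standard Gaussian variables that generate $(P,Y,K)$. We attach the variables of an entry $(i,\al)$ with $i\in\mathsf V\cup\mathsf H$ to the edge between row $i$ and column $\al$. The variables of the $J$ rows set aside are attached to their columns. We also attach to each column $\al$ two new standard Gaussian variables $u_\al,w_\al$. We are now in the setting of Section \ref{sec:diag}, whose terminology we use.

\begin{lem}\label{poly}
There are a finite vector of unrooted prime diagrams, and a finite partition of its range into cells with negligible boundaries, such that the following holds. Let $\mathsf b$ be the cell containing that vector. For each cell $b$, there is a fixed linear combination $\xi^b_\al$ of diagrams rooted at $\al$, with
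\[
\E\|\bar\Gamma^{1/2}u-\xi^{\mathsf b}\|^2\le C\delta^2m\qquad\text{for large $n$.}
\]
None of these diagrams involves $w$. Those in $\xi^b_\al$ have degree at most one in $u$, and all their components are attached to the root.
\end{lem}

\begin{proof}
The quantity $-m\,\partial_{\eps_1}\Theta_{\eta,j}$ is the sum over the entries $e$ of the mean square change of $\bar\Gamma$ when $e$ is observed rather than erased. It dominates $\sum_e\E\Var_{\ell_e}\bar\Gamma$, where $\Var_{\ell_e}$ is the variance in the label $\ell_e$ alone.

The gradient of $\bar\Gamma$ in the real-valued data is the conditional covariance of $\Gamma$ with the noiseless data. By Lemma \ref{basic}(a), its mean square is at most $C_\eta m\,\partial_{\eps_2}\Theta_{\eta,j}$. Given the labels, the data are Lipschitz functions of the other variables of $\omega$.

Let $\omega'$ be a copy of $\omega$ with correlation $1-s$ in each coordinate. Each label changes with probability at most $C\sqrt s$. Using \eqref{R2}, tensorization for the labels, and the Hermite expansion for the other variables, we get
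\[
\E\|\bar\Gamma(\omega)-\bar\Gamma(\omega')\|^2\le C_\eta\sqrt s\,m.
\]
By \eqref{PS}, $\bar\Gamma^{1/2}$ satisfies the same bound with $s^{1/4}$ in place of $\sqrt s$. So its Hermite expansion can be truncated, at a degree independent of $n$, with mean square error at most $\delta^2m$.

Apply the truncated matrix to $u$. By permutation symmetry, coordinate $\al$ of the result is a combination of finitely many diagrams rooted at $\al$, with bounded coefficients that we may assume convergent. By Lemma \ref{diag}, the components not attached to the root factor out, up to $o(1)$ in $L^2$, as polynomials in finitely many unrooted primes. It remains to approximate these polynomials in $L^4$ by step functions.
\end{proof}

Let $X'=\xi^{\mathsf b}+\delta w$, and let $Y'$ be the output of an independent copy of the channel \eqref{labelled} with input $X'$, with labels $\ell'_\al$. Put $\varphi_k(v)=v/(1+s_kv)$.

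\begin{lem}\label{surrogate}
There is side information $K'$, independent of the randomness of this channel, with $I(X';K'\mid\omega)=o(m)$. There is also a function $(\mathsf v_\al)_{\al\le m}$ of $(\omega,Y',K')$, with nonnegative coordinates, which for fixed $\omega$ takes a number of values bounded in $n$. They satisfy, for $k=1,2$ and all $\al$,
\[
\E\Big[\one_{\ell'_\al=k}\big|\Var(X'_\al\mid\omega,Y',K')-\varphi_k(\mathsf v_\al)\big|\Big]\le\delta+o(1).
\]
\end{lem}

\begin{proof}
We include $\mathsf b$ in $K'$. On the event $\mathsf b=b$, the posterior law is the same as in the model where $X'=\xi^b+\delta w$ identically. We may therefore fix $b$ and work in that model, whose law we call $\Pro$. We write $\xi=\xi^b$ and take $\al=1$.

\smallskip\noindent\emph{Step 1: removing column $1$.}
For $\beta\ge2$, write $\xi_\beta=\xi^0_\beta+\Delta_\beta$, where $\Delta_\beta$ collects the Hermite monomials that involve column $1$. Then $\sqrt m\Delta_\beta$ is a bounded combination of diagrams with roots $\beta$ and $1$. Each of them has a component attached to both roots, since the supports in $\xi_\beta$ are connected to $\beta$. In particular $\E\|\Delta\|^2=O(1)$.

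Let $\Delta'$ be obtained from $\Delta$ by replacing column $1$ with an independent copy $1'$. For $\beta\ne\gamma$, apply Lemma \ref{diag} with the roots $\beta,\gamma,1,1'$. It gives $m^2\E[\Delta_\beta\Delta_\gamma\Delta'_\beta\Delta'_\gamma]\to0$, because primes attached to both $\beta$ and $1$ occur in the first factor only. Hence the covariance matrix $\Sigma$ of $\Delta$, given all the variables outside column $1$, satisfies
\begin{equation}\label{flat}
\E\|\Sigma\|^2=\E\langle\Delta,\Delta'\rangle^2\longrightarrow0.
\end{equation}

Put $\tilde w_1=w_1$ and $\tilde w_\beta=w_\beta+\Delta_\beta/\delta$, so that $X'_\beta=\xi^0_\beta+\delta\tilde w_\beta$ for $\beta\ge2$. Let $\Q$ be the law under which $(\omega,u,\tilde w)$ is standard Gaussian. Then
\[
L:=\frac{d\Pro}{d\Q}=\exp\Big(\frac{\langle\tilde w,\Delta\rangle}\delta-\frac{\|\Delta\|^2}{2\delta^2}\Big).
\]
Since $D(\Pro\|\Q)$ is bounded, $L$ is uniformly integrable under $\Q$.

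Under $\Q$, both $\log L$ and $X'_1$ are bounded combinations of finitely many diagrams rooted at $1$, in the variables $(\omega,u,\tilde w)$. Their degrees in $(u,\tilde w)$ are at most two and one, and their degrees in $\tilde w$ are at most one. Among the prime factors of these diagrams, let $\mathbf g$ be the vector of those that involve $(u,\tilde w)$, and $\tau_1$ the vector of those that depend on $\omega$ only. By Lemma \ref{diag}, along a subsequence,
\begin{equation}\label{quad}
\log L=\mathsf p(\tau_1,\mathbf g)+o(1),\qquad X'_1=\mathsf a(\tau_1,\mathbf g)+o(1)
\end{equation}
in $L^2(\Q)$. Here $\mathsf p$ and $\mathsf a$ are fixed polynomials, of degrees at most two and one in $\mathbf g$.

\smallskip\noindent\emph{Step 2: the side information.}
Let $\mathbf x$ be the variables on the edges at column $1$. We regard each coordinate $g_c$ of $\mathbf g$, other than $u_1$ and $\tilde w_1$, as a function $T_c$ of $\mathbf x$. Thus $T_c$ is a random element of a Wiener chaos in $\mathbf x$ of fixed order, and it does not depend on column $1$. The order is zero if $c$ is not attached to the root. The family $T=(T_c)$ is a random vector in a finite-dimensional Euclidean space, and $\|T\|$ has bounded moments.

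Let $\mathsf b^0$ be the cell computed without column $1$. It equals $\mathsf b$ with probability tending to one. Let $\cF^0$ be generated by $\mathsf b^0$, the variables of $\omega$ outside column $1$, the outputs $(Y'_\beta)_{\beta\ge2}$, and an observation of $\sqrt sT$ in standard Gaussian noise. By Lemma \ref{basic}(a),
\[
\int_0^\infty\E_\Q\|\Cov_\Q(T\mid\cF^0)\|^2ds\le\E_\Q\|T\|^2.
\]
Given any $S_n\to\infty$, we can thus choose $s\le S_n$, the same for all $b$, such that
\begin{equation}\label{thermal}
\E_\Q\|\Cov_\Q(T\mid\cF^0)\|^2\longrightarrow0.
\end{equation}
This is the Gaussian form of the pinning lemma; compare \cite{El}.

The side information must not depend on $\al$. So we define $\hat T$ like $T$, but with a fictitious extra column as root, with all $m$ columns as non-root vertices, and with $w$ in place of $\tilde w$. Restoring column $1$ changes $T$ by $o(1)$ in $L^2$. Replacing $\tilde w$ by $w$ changes it by $\mathsf D\Delta/\delta$, where the linear map $\mathsf D$ does not depend on column $1$ and $\|\mathsf D\|$ has bounded moments. By \eqref{flat},
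\[
\E\|\mathsf D\Delta\|^2\le\E\big[\|\mathsf D\|^2\|\Sigma\|_\op\big]\longrightarrow0.
\]
Hence $\E_\Pro\|\hat T-T\|^2\to0$, and we take $S_n$ such that $S_n\E_\Pro\|\hat T-T\|^2\to0$.

Let $K'$ consist of $\mathsf b$ and an observation of $\sqrt s\hat T$ in standard Gaussian noise. We may assume $S_n=o(m)$, so $K'$ carries information $o(m)$. By Pinsker's inequality, replacing $(\mathsf b,\hat T)$ by $(\mathsf b^0,T)$ changes the joint law of all the variables by $o(1)$ in total variation. We make this replacement below.

\smallskip\noindent\emph{Step 3: the posterior law under $\Q$.}
Let $F$ be a unit linear combination of those $g_c$ that have a given positive order in $\mathbf x$. By Lemma \ref{diag}, $\E F^2=1$ and $\E F^4\to3$. In a fixed chaos, $\E_{\mathbf x}F^4\ge3(\E_{\mathbf x}F^2)^2$ \cite[Lem.~5.2.4]{NP}. Therefore $\E_{\mathbf x}F^2\to1$ and $\E_{\mathbf x}F^4\to3$ in probability.

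Let $T^1,T^2,\dots$ be conditionally independent samples of $T$ given $\cF^0$. They are independent of $\mathbf x$. Let $R$ be the Gram matrix of the vectors $\E_\Q[T_c\mid\cF^0]$. For coordinates of positive order, the preceding paragraph and \eqref{thermal} give, in probability,
\[
\langle T^l_c,T^l_{c'}\rangle\to\one_{c=c'},\qquad\langle T^l_c,T^{l'}_{c'}\rangle-R_{cc'}\to0\quad(l\ne l').
\]

The theorems of Nualart--Peccati and Peccati--Tudor \cite[Ths.~5.2.7 and 6.2.3]{NP} state that a vector of elements of fixed Wiener chaoses is asymptotically Gaussian if its covariance converges and the fourth cumulant of each coordinate tends to zero. We apply this in the variable $\mathbf x$, conditionally on $\cF^0$ and the samples. Along a subsequence, $(T^l_c(\mathbf x))_{l,c}$ converges in law, jointly with $R$, to a conditionally centered Gaussian array with the above covariances.

This limit is an exchangeable sequence in $l$ whose directing measure is Gaussian with covariance $I-R$. Convergence of exchangeable sequences implies convergence of their directing measures. Moreover, the coordinates of order zero have vanishing conditional variance by \eqref{thermal}, and $u_1,\tilde w_1$ are independent of everything else. We conclude that $\Law_\Q(\mathbf g\mid\cF^0,\omega)$ converges in law, jointly with $(\tau_1,R)$, to a random Gaussian measure whose covariance is a continuous function of $R$.

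\smallskip\noindent\emph{Step 4: return to $\Pro$.}
The posterior law under $\Pro$ is the one under $\Q$, weighted by $L$. By \eqref{quad} and uniform integrability, the limiting Gaussian measure is weighted by $e^{\mathsf p(\tau_1,\cdot)}$, which is almost surely integrable. Since $\mathsf p$ is quadratic in $\mathbf g$, the result is again Gaussian, and its covariance depends only on $(\tau_1,R)$. Since $\mathsf a$ is affine in $\mathbf g$, $\Law_\Pro(X'_1\mid\cF^0,\omega)$ is asymptotically Gaussian. Its variance $\mathsf v(\tau_1,R)$ is continuous at almost every limit point. If $\ell'_1=k$, adding the observation $Y'_1$ gives the posterior variance $\varphi_k(\mathsf v(\tau_1,R))+o(1)$. This holds in $L^1$, as $X_1'$ has a bounded fourth moment.

Finally, we replace $R$ by the Gram matrix $\hat R$ of the vectors $\E_\Pro[\hat T_c\mid\omega,Y',K']$, which is the same for all $\al$. Extend $\Q$ by letting $Y_1'$ be an independent output for the input $0$. Then $D(\Pro\|\Q)$ is still bounded. Let $\mathsf e$ be any unit vector that is a function of $(\omega,Y',K')$. By \eqref{thermal}, $\langle T-\E_\Q[T\mid\cF^0],\mathsf e\rangle$ tends to zero in $\Q$-probability, and hence in $\Pro$-probability. Its conditional variance under $\Pro$ is tight, so its conditional mean tends to zero too. Taking $\mathsf e$ along the difference of the two conditional means gives $\hat R-R\to0$.

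We define $\mathsf v_\al$ by evaluating $\mathsf v(\tau_\al,\cdot)$ at a sufficiently fine finite discretization of $\hat R$, with $\mathsf v_\al=0$ where this is undefined.
\end{proof}

\subsection{Conclusion}
For $i\in\mathsf V$, put
\[
M^i_{k,\al}=\E\big[\Var(P_{i\al}\mid Y,K)\mid\cF_i,\ \ell_{i\al}=k\big]\in[0,1].
\]
Conditionally on $\omega$, we apply Lemma \ref{transfer} in $\R^m$ to $X'$, to $X^\circ=\bar\Gamma^{1/2}u$, and to a vector $X$ of law $\Law(P_i\mid\cF_i)$. By Lemmas \ref{row}--\ref{surrogate}, the parameter $\delta_0$ of that lemma can be taken to have mean at most $C\delta+o(1)$.

Let us bound the last term of \eqref{Tbound}. If $s_k$ is lowered by $\eta$ in row $i$, the mean risk is at most $M_k(\eps_1,\eps_2-2\eta)$. If $s_k$ is raised by $\eta$, it is at least $M_k(\eps_1,\eps_2+2\eta)-o(1)$. Indeed $I(P;K)=O(m)$, so by Lemma \ref{basic}(a) revealing $K$ changes by $o(1)$ the integral of the risk over $s_k$ in an interval. By \eqref{R1}, the mean of the right side of \eqref{Tbound} is therefore at most $C\sqrt\eta\,m$ for large $n$.

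Take for $A$ the set $\{\al:\varphi_k(\mathsf v_\al)>M^i_{k,\al}\}$, and then its complement. With Lemma \ref{surrogate} we get
\[
\E\sum_{\al\in A}\big(\one_{\ell'_\al=k}\varphi_k(\mathsf v_\al)-p_kM^i_{k,\al}\big)=O(\sqrt\eta\,m).
\]
Given $\omega$, the vector $(\mathsf v_\al)$ has boundedly many possible values. So the law of large numbers allows us to replace the indicator by $p_k$, and we obtain
\begin{equation}\label{profile}
\E\big|M^i_{k,\al}-\varphi_k(\mathsf v_\al)\big|\le C\sqrt\eta\qquad(k=1,2;\ i\in\mathsf V).
\end{equation}
In particular $\E|M^i_{k,\al}-M^1_{k,\al}|\le C\sqrt\eta$.

Next we apply Lemma \ref{transfer} to the whole visible matrix, with $X=X^\circ=X'=(P_i)_{i\in\mathsf V}$ and side information $K$. For $r\in\R$, the set $A=\mathsf V\times\{\al:M^1_{k,\al}>r\}$ has at most $2^m$ values, so we can take $\delta_0=o(1)$. We use the resulting bound for $r=-1$, and we also integrate it over $r\in[0,1]$. For $\mathsf w=1$ and for $\mathsf w=M^1_{k,\al}$, this gives
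\[
\Big|\frac1{|\mathsf V|}\sum_{i\in\mathsf V}\E\Big[\mathsf w\big(\one_{\ell_{i\al}=k}\Var(P_{i\al}\mid Y,K)-p_kM_k\big)\Big]\Big|\le C\sqrt\eta.
\]
By the Cauchy--Schwarz inequality, replacing $M^1_{k,\al}$ by $M^i_{k,\al}$ costs at most $C\eta^{1/4}$. Conditioning on $\cF_i$ then yields
\[
\E(M^1_{k,\al}-M_k)^2\le C\eta^{1/4}.
\]
Together with \eqref{profile} and the identity $\varphi_2=\varphi_1/(1+(s_2-s_1)\varphi_1)$, this bounds the left side of \eqref{goal} in absolute value by $C\eta^{1/8}$ for large $n$. We let $\eta\to0$ along a diagonal subsequence. \qed

\section{Proof of Theorem \ref{th2}}\label{sec:pf2}

The function $\Psi_\mu$ is lower semicontinuous, and $\cE_W$ is continuous and nondecreasing. If $\cI_W$ is perturbed by a uniformly vanishing amount, the minimizers therefore accumulate only at minimizers of the unperturbed problem.

\smallskip\noindent\emph{Lower bound.}
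Let $W_s$ be the channel $W$ together with a Gaussian observation of signal-to-noise ratio $s$, and let $v_s$ be a minimizer for it. Lemma \ref{basic}(a) and Theorem \ref{th1} give
\[
\frac s2\liminf_n\MMSE_n\ge\cI_{W_s}(v_s)-\cI_W(v_s)\ge\frac s2\,\cE_W\Big(\frac{v_s}{1+sv_s}\Big).
\]
We let $s\to0$.

\smallskip\noindent\emph{Upper bound.}
Let $W^0=W$, and let $W^k$, $k=1,2$, be the Gaussian channel with signal-to-noise ratio $k$. Observe each entry through $W^k$ with probability $q_k$, and erase it otherwise. Let $\cC_q$ be the data on the entries other than $(1,1)$. By Theorem \ref{th1}, the information per entry $i_n(q)$ converges to
\[
i(q)=\min_v\Big\{\Psi_\mu(v)+\sum_kq_k\cI_{W^k}(v)\Big\}.
\]
We have $\partial_ki_n(q)=I(P_{11};y^k\mid\cC_q)$, where $y^k$ is an output of $W^k$ for $P_{11}$. This is nonincreasing in $q_k$. So wherever $\partial_ki$ exists, $\partial_ki_n(q)\to\cI_{W^k}(v_q)$ for any minimizer $v_q$.

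Fix $q^*=(q_0,0,0)$, with $q_0<1$, at which $\partial_0i$ exists. Approach $q^*$ from above by points of differentiability of $i$. A diagonal argument gives $q_n\ge q^*$ and a minimizer $v$ for $q^*$ such that
\[
I(P_{11};y^k\mid\cC_{q_n})\to\cI_{W^k}(v)\quad(k=0,1,2),\qquad I(P_{11};y^0\mid\cC_{q^*})\to\cI_W(v).
\]
By the cases $k=1,2$ and Lemma \ref{basic}(d), $\pi'_n=\Law(P_{11}\mid\cC_{q_n})$ converges in law to $\cN(a,v)$, with $a\sim\cN(0,1-v)$.

Couple the data so that $\cC_{q^*}\subset\cC_{q_n}$. The other two limits give $I(y^0;\cC_{q_n}\mid\cC_{q^*})\to0$. Let $\pi''_n$ be a conditionally independent copy of $\pi'_n$ given $\cC_{q^*}$. By Pinsker's inequality, the output laws of $W$ for the inputs $\pi'_n$ and $\pi''_n$ are asymptotically equal. This passes to any joint limit $(\cN(a,v),\cN(a'',v))$. Indeed, since $P_{11}$ converges in total variation, bounded measurable functions of it can be approximated by continuous ones. As $W$ is separating, $a=a''$.

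The mean $a''_n$ of $\pi''_n$ can be simulated from $Y$, and $(a''_n,P_{11})$ converges in law to the pair $(a,x)$ of the scalar problem. Consider the estimators $\chi(a''_n,Y_{11})$, where $\chi$ is a finite sum of products of a bounded continuous function of $a$ and a bounded measurable function of $y$. Such functions are dense in $L^2$, so $\limsup_n\MMSE_n\le\cE_W(v)$. We let $q_0\to1$. \qed

\section{Appendix}\label{sec:app}

\subsection{Gaussian channels}
\begin{lem}\label{basic}
Let $U,U'\in\R^N$ and $F$ be random vectors with finite fourth moments, let $\cF$ be a $\sigma$-field, and let $Z$ be a standard Gaussian vector independent of all these. Let $\cF_s$ be generated by $\cF$ and $\sqrt sU+Z$. Put $e(s)=\frac1N\E\|U-\E[U\mid\cF_s]\|^2$ and $\iota(s)=\frac1NI(U;\sqrt sU+Z\mid\cF)$.
\begin{itemize}
\item[(a)] We have $\iota'=e/2$ and $\frac d{ds}\E\|\E[F\mid\cF_s]\|^2=\E\|\Cov(F,U\mid\cF_s)\|^2$. If $e(0)>0$, then $1/e(s)-s$ is nondecreasing.
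\item[(b)] $|h(U+Z\mid\cF)-h(U'+Z\mid\cF)|\le(N\,\E\|U-U'\|^2)^{1/2}$.
\item[(c)] The density $q$ of $U+Z$ satisfies $\|\nabla\log q(y)\|\le3\|y\|+4\E\|U\|$.
\item[(d)] Let $N=1$ and $v\ge0$. Suppose that $e(s)=v/(1+sv)$ for two positive values of $s$, or that $\iota(s)=\Lambda(sv)$ for two positive values of $s$. Then $\Law(U\mid\cF)$ is almost surely Gaussian with variance $v$.
\end{itemize}
\end{lem}

\begin{proof}
The identities in (a) are the I-MMSE relation \cite{GSV} and the It\^o isometry for the filtering equation. For $F=U$, the Cauchy--Schwarz inequality gives $-e'\ge e^2$, which is the last claim of (a); see \cite{GWSV}.

For (b), put $U_r=U+r(U'-U)$. The derivative of $h(U_r+Z\mid\cF)$ is $\E\langle\E[Z\mid\cF,U_r+Z],U'-U\rangle$. Part (c) is \cite[Prop.~2]{PW}.

For (d), the case $v=0$ is clear. If $v>0$, then by (a) the sign of $e(s)-v/(1+sv)$ is nonincreasing in $s$. Under either hypothesis this function vanishes on an interval. There $-e'=e^2$, so $\Var(U\mid\cF_s)$ is deterministic. Hence the law $\Law(U\mid\cF)$, weighted by $e^{-sx^2/2}$, has a quadratic log-Laplace transform.
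\end{proof}

\subsection{Comparison of posterior variances}
\begin{lem}\label{transfer}
Consider the channel \eqref{labelled}, a label $k\in\{1,2\}$ and $\eta\in(0,1)$. Let $X,X^\circ,X'$ be random vectors of $\R^N$ with finite fourth moments. Assume that $X^\circ$ is a centered $C_0$-Lipschitz function of a standard Gaussian vector. Let $Y'$ be the output for $X'$, and let $K$ be such that $(X',K)$ is independent of the randomness of the channel. Let $A\subset\{1,\dots,N\}$ be a function of $(Y',K)$.

Suppose that, for some $\delta_0\ge N^{-1/2}$, the set $A$ has at most $e^{\delta_0^2N}$ possible values and
\[
d_2(X,X^\circ)+d_2(X',X^\circ)\le\delta_0\sqrt N,\qquad I(X';K)\le\delta_0N.
\]
Let $M_e(r)$ be the Bayes risk of $X_e$ from the output for $X$, given $\ell_e=k$, when $s_k$ is replaced by $s_k+r$. Then
\begin{multline}\label{Tbound}
\Big|\E\sum_{e\in A}\big(\one_{\ell_e=k}\Var(X'_e\mid Y',K)-p_kM_e(0)\big)\Big|\\
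\le\frac{C\delta_0N}\eta+\sum_e\big(M_e(-\eta)-M_e(\eta)\big),
\end{multline}
where $C$ depends only on $C_0$ and the functions $\phi_\ell$.
\end{lem}

\begin{proof}
The left side is at most $2N$, so we may assume $\delta_0\le1$. Put $V_e=\one_{\ell_e=k}\Var(X'_e\mid Y',K)$.

For a fixed set $B$, let $E_B$ be the additional observations $\sqrt\eta X_e+z'_e$, for $e\in B$ with $\ell_e=k$. Define $E^\circ_B$ and $E'_B$ in the same way. Let $q(\cdot\mid\cdot)$ be the conditional density of $E^\circ_B$ given the output $Y^\circ$ for $X^\circ$, and let $\mathsf n$ be the standard Gaussian density. Put
\[
\imath^\circ_B=\log\frac{\mathsf n(z'_B)}{q(E^\circ_B\mid Y^\circ)},\qquad\imath'_B=\log\frac{\mathsf n(z'_B)}{q(E'_B\mid Y')}.
\]
By Lemma \ref{basic}(a) and (b),
\[
\E\imath^\circ_B=I(X^\circ;E^\circ_B\mid Y^\circ)\ge\frac\eta2p_k\sum_{e\in B}M_e(\eta)-C\delta_0N.
\]

Couple $X'$ and $X^\circ$ optimally, with the same channel variables. Lemma \ref{basic}(c) gives $\E\max_B|\imath'_B-\imath^\circ_B|\le C\delta_0N$. It also shows that, given the labels, $\imath^\circ_B$ is a function of Gaussian variables whose gradient is bounded by a $C$-Lipschitz function of mean at most $C\sqrt N$. We use the Maurey--Pisier inequality $\E e^{F-\E F}\le\E e^{\pi^2\|\nabla F\|^2/8}$ for these variables. We use the bounded differences inequality for the labels, since changing one label changes the conditional mean of $\imath_B^\circ$ by at most $C$. Together they give
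\[
\E\exp\big(r(\imath^\circ_B-\E\imath^\circ_B)\big)\le e^{Cr^2N}\qquad\text{for }|r|\le1/C.
\]
So the maximum of $|\imath^\circ_B-\E\imath^\circ_B|$ over the possible values of $A$ has mean at most $C\delta_0N$.

Next, by Lemma \ref{basic}(a),
\[
\frac\eta2\E\sum_{e\in A}V_e\ge I(X';E'_A\mid Y',K)=\E\imath'_A-\E\,D\big(\Law(E'_A\mid Y',K)\,\|\,q(\cdot\mid Y')\big).
\]
The relative entropy only increases if $A$ is replaced by the full set. By the chain rule and convexity, it is then at most $I(X';K)+Cd_2(X',X^\circ)^2$. We have proved that
\begin{equation}\label{low}
\E\sum_{e\in A}V_e\ge p_k\,\E\sum_{e\in A}M_e(\eta)-C\delta_0N/\eta.
\end{equation}

Finally, compare for $X'$ and $X$ the information gained when the signal-to-noise ratio of label $k$ goes from $s_k-\eta$ to $s_k$. Lemma \ref{basic}(a) and (b) give $\E\sum_eV_e\le p_k\sum_eM_e(-\eta)+C\delta_0N/\eta$. Combining this with \eqref{low} for $A$ and for its complement proves \eqref{Tbound}.
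\end{proof}

\subsection{Symmetric polynomials}\label{sec:diag}
Consider the complete bipartite graph between $m$ columns and two classes of rows, each of size comparable to $m$. Each edge and each column carries a fixed number of independent standard Gaussian variables. Fix finitely many columns, the \emph{roots}.

A \emph{diagram} is an orbit of orthonormal Hermite monomials under the permutations that preserve the classes and fix the roots. We identify it with the sum of its monomials, normalized in $L^2$. Every invariant polynomial of bounded degree is a combination of boundedly many diagrams.

The \emph{support} of a monomial consists of the edges and columns whose variables occur in it, together with the ends of these edges. Its \emph{components} are the connected components left after deleting the roots, each taken with its edges to the roots. A component is \emph{attached} to a root if it has such an edge to it. A diagram is \emph{prime} if it is a single variable carried by a root, or if it has one component and no variable carried by a root. Every diagram $g$ decomposes into primes $g_c$, with multiplicities $k_c$. Let $H_k$ be the normalized Hermite polynomials.

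\begin{lem}\label{diag}
Distinct primes converge jointly, with all moments, to independent standard Gaussian variables. Moreover $g-\prod_cH_{k_c}(g_c)\to0$ in every $L^p$, $p<\infty$.
\end{lem}

This is a variant of a theorem of \cite{JN}. We give the proof for completeness.

\begin{proof}
The variables carried by the roots factor out exactly, so we ignore them. Distinct primes are orthonormal.

Expand a joint cumulant of $p\ge3$ primes, having $N$ non-root vertices in total, into cumulants of monomials. The normalization is of order $m^{-N/2}$. A term vanishes if some variable occurs in only one monomial, or if the monomials split into two groups with no variable in common. So in a nonzero term, each non-root vertex is used at least twice.

Suppose that each is used exactly twice. Two monomials that share a non-root vertex then share all their edges at that vertex. By connectedness they have the same non-root vertices, and so they share no variable with the other monomials. The term vanishes. There remain $O(m^{(N-1)/2})$ terms, and the cumulant tends to zero.

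By the first part, $\prod_cH_{k_c}(g_c)$ has norm tending to one. Its terms of lower degree in the $g_c$ involve fewer vertices than $g$, so they are orthogonal to $g$. In the leading term, only products of monomials with disjoint non-root vertices contribute to the scalar product with $g$, and each monomial of $g$ arises $\prod_ck_c!$ times. If $N_g$ denotes the size of an orbit, the scalar product is $(N_g\prod_ck_c!/\prod_cN_{g_c}^{k_c})^{1/2}$, which tends to one. This proves convergence in $L^2$, and hypercontractivity gives the rest.
\end{proof}

\end{document}
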